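\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Random walk on near-critical clusters]{Slow random walk on near-critical percolation clusters in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the relaxation time of simple random walk on the cluster $K$ of the origin in bond percolation on $\ZZ^d$. For every $d\ge2$ and $p<p_c$ we show that $\EE_p[|K|^2\trel(K)]\ge cs^3$, where $s$ is the median volume of the size-biased cluster and $c$ is universal. The inequality is sharp in high dimensions. Under the usual scaling relations it says that the walk dimension is at least $\min(d,6)$. The main step is to show that large clusters contain two large parts separated by a long chain of bridges. The proof builds on ideas of Y.~Feng, N.~Gladkov and M.~Menshikov, and uses neither crossing estimates nor the lace expansion.
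\end{abstract}
\maketitle

\section{Introduction}

H.~Kesten \cite{K1} showed that random walk on the planar incipient infinite cluster is subdiffusive. M.~Damron, J.~Hanson and P.~Sosoe \cite{DHS} extended this to invasion percolation, and bounded the time scale of the walk explicitly in terms of static exponents. Both arguments rest on planar crossing estimates. Here we bound the time scale of the walk by static quantities in every dimension, with constants that do not depend on the dimension.

Consider bond percolation on $\ZZ^d$, $d\ge 2$, with $0<p<p_c$. Let $K$ be the cluster of the origin and $\chi=\EE|K|$. Define the size-biased measure and its median volume by
\[
\widehat\PP(\,\cdot\,)=\chi^{-1}\EE[|K|;\,\cdot\,],\qquad s=\max\{n:\widehat\PP(|K|\ge n)\ge1/2\}.
\]
Thus $s$ is the volume of a typical large cluster, and it diverges as $p\uparrow p_c$. The relaxation time $\trel(K)$ is the inverse spectral gap of simple random walk on $K$. We set it equal to $1$ if $K$ is a single vertex.

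\begin{theorem}\label{main}
There is a universal $c>0$ such that, for all $d\ge2$ and $0<p<p_c(\ZZ^d)$,
\begin{equation}\label{eq:main}
\EE\big[|K|^2\,\trel(K)\big]\ge c\,s^3 .
\end{equation}
Moreover, with $\kappa=\widehat\EE|K|^3/s^3$,
\begin{equation}\label{eq:main2}
\widehat\PP\Big(\trel(K)\ge c\,\kappa^{-1/3}\,\frac{s^2}{\chi}\Big)\ge c\,\kappa^{-2}.
\end{equation}
\end{theorem}

\begin{Remark}
Scaling theory predicts that $\kappa$ stays bounded as $p\uparrow p_c$, and that $s^2/\chi=\xi^{\min(d,6)+o(1)}$, where $\xi$ is the correlation length. For $d\le6$ the latter is the hyperscaling relation. With these values, \eqref{eq:main2} bounds the walk dimension below by $\min(d,6)$. Without them, one can use the bound $\PP_{p_c}(|K|\ge n)\le Cn^{-\vartheta}$ for some $\vartheta=\vartheta(d)\in(0,1)$, which is classical for $d=2$ and is \cite[Corollary~1]{F} for $d\ge3$. Since
\begin{equation}\label{eq:median}
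\chi/2\le\EE[|K|;|K|\le s]\le\sum_{n\le s}\PP_{p_c}(|K|\ge n),
\end{equation}
it gives $s^2/\chi\ge c_d\,s^{1+\vartheta}$.
\end{Remark}

\begin{Remark}
For $d\ge11$, \eqref{eq:main} is sharp up to a constant depending on $d$. There one may take $\vartheta=1/2$ \cite{BA,FH}, so $s\ge c_d\chi^2$ by \eqref{eq:median}. In the other direction, the relaxation time is at most the mean hitting time. For $|K|\ge2$ the commute time identity therefore gives $\trel(K)\le C_d|K|^{-1}\sum_{x,y\in K}\operatorname{dist}_K(x,y)$. The tree-graph bound, with one marked vertex on a geodesic, then yields $\EE[|K|^2\trel(K)]\le C_d\chi^6$.
\end{Remark}

\begin{Remark}
Theorem \ref{main} has no unproved hypothesis, but it falls short of determining the walk dimension. We do not prove the scaling relations of Remark 1, and we treat finite near-critical clusters, not the incipient infinite cluster or the invasion cluster. In the plane $s^2/\chi\asymp\xi^2$ by Kesten's scaling relations \cite{K2}, so there the bound does not improve on \cite{K1,DHS}.
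\end{Remark}

Theorem \ref{main} follows from a statement about the shape of large clusters. A \emph{bridge} of a connected graph is an edge whose removal disconnects it, and the two resulting components are its \emph{sides}. Call $(x,x',y,y')$ \emph{$N$-separated} if the four vertices lie in one cluster, and at least $N$ bridges of that cluster have $x,x'$ on one side and $y,y'$ on the other.

\begin{theorem}\label{bridges}
There are universal $c,C_0>0$ such that, if $s^2\ge C_0\chi$ and $N=\lceil cs/\chi\rceil$, then
\[
\sum_{x,y,y'\in\ZZ^d}\PP\big((0,x,y,y')\text{ is $N$-separated}\big)\ge c\,\chi s^2 .
\]
\end{theorem}

\begin{Remark}
Without the requirement of separation the sum would be $\chi\widehat\EE|K|^2$. So when $\kappa$ is bounded, a positive fraction of all quadruples are $N$-separated. The arguments of M.~Menshikov \cite{M} and of M.~Aizenman and D.~Barsky \cite{AB} already produce many pivotal edges between two typical vertices. They leave open the possibility that all these edges lie in small dangling ends of a well-connected core. Excluding this is the main difficulty.
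\end{Remark}

Most earlier work concerns the plane or high dimensions. In the plane, S.~Ganguly and J.~Lee \cite{GL} proved subdiffusivity in the chemical distance, and I.~\DJ ankovi\'c, M.~Markering, J.~Miller and Y.~Yuan \cite{DMMY} obtained the scaling limit of the walk on the triangular lattice. In the mean-field regime, A.~Nachmias and Y.~Peres \cite{NP} found the mixing time of critical clusters (see \cite{HH} for tori), and G.~Kozma and Nachmias \cite{KN} proved the Alexander--Orbach conjecture. C.~Gu, T.~Hutchcroft and X.~Li \cite{GHL} treat the slightly supercritical phase. We know of no published counterpart of Theorem \ref{main} for $3\le d\le10$.

Section \ref{s:dfs} describes the random open paths used throughout. Section \ref{s:walk} deduces Theorem \ref{main} from Theorem \ref{bridges}. The latter is proved in Section \ref{s:glue}, using two estimates that are derived in Section \ref{s:overlap}.

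\subsection{Notation}
We write $\tau(a,b)=\PP(a\conn b)$. Paths are self-avoiding and oriented, and may consist of one vertex. In connection events a path $\gamma$ stands for its vertex set and need not be open. We put
\[
f_\gamma(T)=\PP(T\conn\gamma),\qquad f_\gamma(v)=f_\gamma(\{v\}).
\]
From now on, constants $c,C,c_i,C_i$ are positive and universal. We use the inequalities of Harris and of van den Berg and Kesten (BK) in the form given in \cite{Gr}.

\section{Depth-first paths}\label{s:dfs}

\subsection{Definition of the search}
As in \cite{F}, we pass to graphs of degree at most three. Replace each vertex $v$ of a graph by a path with $\deg(v)+1$ vertices, whose edges are open with probability one. The first vertex of this path keeps the name $v$ and is called a \emph{site}. Each of the others receives one of the edges at $v$. Sites have degree one, and connections between sites are unchanged. Let $\LL$ be the graph obtained from $\ZZ^d$ by doing this in a translation-invariant way. Its edges inherited from $\ZZ^d$ are the \emph{lattice edges}. The volume of a cluster of $\LL$ is its number of sites.

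In the rest of this section the graph is either a subgraph of $\LL$ or a finite simple graph of degree at most three. Its edges are independent, with arbitrary probabilities.

Give the edges at each vertex an independent uniform order. The \emph{search from $a$} maintains a current path, initially $(a)$, whose last vertex is the \emph{tip}. At each step it queries the first unqueried edge from the tip to an unvisited vertex, and extends the path along this edge if it is open. If there is no such edge, the tip is deleted from the path. Two facts will be used repeatedly:
\begin{equation}\label{eq:dfs}
\begin{gathered}
\text{a queried open edge has both endpoints visited;}\\
\text{an edge from a deleted vertex to an unvisited one is queried and closed.}
\end{gathered}
\end{equation}
The search \emph{to} a vertex or set is stopped on reaching it. On $\{a\conn b\}$, let $\Gamma_{ab}$ be the final path of the search from $a$ to $b$, and put
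\[
w(\gamma)=\PP(\Gamma_{ab}=\gamma),\qquad \PP_\gamma=\PP(\,\cdot\mid\Gamma_{ab}=\gamma).
\]

\subsection{The configuration given the path}
Suppose $a$ and $b$ have degree at most two, and let $\gamma$ be a path from $a$ to $b$ with $|\gamma|$ vertices. Remove the edges of $\gamma$. The open clusters that meet $\gamma$ are its \emph{bushes}, and $k_\gamma$ denotes their number. Then
\begin{equation}\label{eq:weight}
\PP(\Gamma_{ab}=\gamma\mid\omega)=\one[\gamma\text{ is open}]\,2^{k_\gamma-|\gamma|}.
\end{equation}
This is essentially \cite[Lemma 1]{F}, and we recall the reason. The path $\Gamma_{ab}$ leaves each vertex by the first open edge from which $b$ can be reached without returning to the path so far. Each vertex of $\gamma$ has at most one edge off $\gamma$. That edge is a second option exactly when the bush of the vertex contains a later vertex of $\gamma$. This happens at $|\gamma|-k_\gamma$ vertices.

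The right side of \eqref{eq:weight} is symmetric under reversal, and $k_\gamma$ is decreasing in $\omega$. Hence:
\begin{enumerate}
\item[(P1)] $\Gamma_{ba}$ has the law of the reversal of $\Gamma_{ab}$.
\item[(P2)] $w(\gamma)$ can only increase on passing to a subgraph containing $\gamma$.
\item[(P3)] By Harris's inequality, an increasing event depending on the edges off $\gamma$ is no more likely under $\PP_\gamma$ than under $\PP$.
\end{enumerate}
Feng proved a converse to (P3).

\begin{lemma}[\cite{F}, Proposition 1]\label{feng}
Let $S,A,T$ be vertex sets in a finite graph, with $A\ne\emptyset$. Let $\mathbb Q$ have density proportional to $2^k$ with respect to $\PP$, where $k$ counts the clusters that meet $S$ but not $A$. Then $\mathbb Q(T\not\conn S)\le\PP(T\not\conn S)^{1/3}$.
\end{lemma}

Apply this with the edges of $\gamma$ removed, $S=\gamma$ and $A=\{b\}$. For infinite subgraphs of $\LL$, exhaust by finite ones, using that all clusters are finite. We obtain
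\begin{equation}\label{eq:feng}
\PP_\gamma(T\conn\gamma)\ge1-(1-f_\gamma(T))^{1/3}\ge f_\gamma(T)/3 .
\end{equation}
We next show that these connections have a good chance of being left unexplored.

\begin{lemma}\label{skip}
Let $T$ be disjoint from $\gamma$, and $g=f_\gamma(T)$. Let $\mathcal U$ be the event that the search from $a$ to $b$ does not visit $T$, and that $T$ is joined to $\gamma$ by unqueried open edges. If $T$ is one vertex, then $\PP_\gamma(\mathcal U)\ge g/6$. If $T$ is arbitrary and $g\le1/2$, then $\PP_\gamma(\mathcal U)\ge g/40$.
\end{lemma}
\begin{proof}
Condition on $\omega$ and on $\Gamma_{ab}=\gamma$, and consider the vertices of $\gamma$ in a given bush. At all but the last of them, the order must put the next edge of $\gamma$ before the edge off $\gamma$. At the last one the order is unconstrained. If it also prefers $\gamma$, or if this vertex is $b$, then the search queries no open edge of the bush. So the bushes are skipped independently, each with probability at least $1/2$.

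The event $\mathcal U$ occurs if some bush meets $T$ and all bushes meeting $T$ are skipped. With \eqref{eq:feng}, this proves the first claim. By (P3) and BK, four or more bushes meet $T$ with probability at most $g^4$. For $g\le1/2$ we get $\PP_\gamma(\mathcal U)\ge\frac18(g/3-g/8)\ge g/40$.
\end{proof}

\subsection{A second moment bound}
The following proof is the decision-tree argument by which N.~Gladkov \cite{G} bounded the three-point function, combined with Lemma \ref{skip}.

\begin{lemma}\label{second}
For every vertex $v$,
\[
\EE\big[f_{\Gamma_{ab}}(v)^2;\,a\conn b\big]\le72\,\tau(a,v)\tau(v,b).
\]
\end{lemma}
\begin{proof}
Let $\tilde f$ be the conditional probability, given the whole search, that $v$ is joined to $\Gamma_{ab}$ by unqueried open edges. By Lemma \ref{skip} and Jensen's inequality, the left side is at most $36\,\EE[\tilde f^2;a\conn b]$.

Let $\omega_2$ agree with $\omega_1=\omega$ on the queried edges and be independent elsewhere. The last expectation is the probability that $v$ is so joined in both configurations. By symmetry, at the cost of a factor $2$, we may assume that the attachment in $\omega_1$ is no later along $\Gamma_{ab}$ than that in $\omega_2$. Then $a\conn v$ in $\omega_1$ and $v\conn b$ in $\omega_2$, by paths that share no queried edge.

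Fix the orders. Let $E_j$ be the corresponding event when the configurations agree only on the first $j$ queried edges, and only these may not be shared. Since $\PP(E_0)=\tau(a,v)\tau(v,b)$, it suffices to show that $\PP(E_{j+1})\le\PP(E_j)$. Condition on the first $j$ queries. If the search has not stopped, they determine the next edge $e$. Condition also on both configurations off $e$. Then $\one[E_j]$ is an increasing function $F(\omega_1(e),\omega_2(e))$, while
\[
\one[E_{j+1}]=\max\{F(\omega_1(e),0),F(0,\omega_1(e))\}.
\]
If $F(0,0)=1$, both have mean $1$. If $F(1,0)=F(0,1)=0$, the second vanishes. Otherwise the second has mean $\PP(e\text{ open})$, and the first has at least this mean.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:walk}

We assume Theorem \ref{bridges}. A walk needs a long time to cross a chain of bridges when there is much volume at both ends. Counting separated quadruples will show that such a chain exists.

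\subsection{Chains of bridges}
Let $H$ be a finite connected graph. An \emph{$N$-chain} is a set of $N$ bridges lying on one path. Its two \emph{ends} are the outer sides of its first and last bridges. Let $u(H)$ be the maximum over $N$-chains of the volume of the smaller end, with $u(H)=0$ if there is no $N$-chain. Let $q(H)$ be the number of $N$-separated quadruples in $H$.

\begin{lemma}\label{chain}
We have $\trel(H)\ge Nu(H)/2$ and $q(H)\le2u(H)|H|^3$.
\end{lemma}
\begin{proof}
We may assume $u=u(H)>0$. Take a maximizing chain, and let $\varphi(v)$ be the number of its bridges that separate $v$ from the first end. Then $\varphi$ equals $0$ on one end and $N$ on the other. The variational formula for the spectral gap gives
\[
\trel(H)\ge\frac{\min_t\sum_v\deg(v)(\varphi(v)-t)^2}{\sum_{\{v,v'\}\in E(H)}(\varphi(v)-\varphi(v'))^2}\ge\frac{uN^2/2}{N}.
\]

The second claim is trivial if $|H|\le2u$, so suppose $|H|>2u$. Call a side of a bridge small if its volume is at most $u$. In an $N$-separated quadruple, either $x,x'$ or $y,y'$ lie in a common small side. Two sides that intersect are nested or cover $H$, so the small sides containing a given vertex are nested. Hence at most $u|H|$ ordered pairs lie in a common small side.
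\end{proof}

\subsection{Estimate of the relaxation time}
\begin{proof}[Proof of Theorem \ref{main}]
We always have $\trel\ge1/2$, $\EE|K|^2\ge\chi s/2$ and $\kappa\ge1/2$. These imply both claims when $s^2<C_0\chi$.

Otherwise take $N$ from Theorem \ref{bridges}. By translation invariance, the sum in that theorem equals $\EE[q(K)/|K|]$. Lemma \ref{chain} therefore gives
\begin{equation}\label{eq:uK}
\widehat\EE\big[u(K)|K|\big]\ge c_1s^2 .
\end{equation}
Consequently $\EE[|K|^2\trel(K)]\ge\frac12N\chi c_1s^2$. Since $N\chi\ge cs$, this proves \eqref{eq:main}.

Next, $u(K)\le|K|$, so H\"older's inequality and \eqref{eq:uK} give, for every $\epsilon>0$,
\[
c_1\le\epsilon\kappa^{1/3}+\kappa^{2/3}\,\widehat\PP(u(K)\ge\epsilon s)^{1/3}.
\]
Take $\epsilon=c_1\kappa^{-1/3}/2$ and use Lemma \ref{chain} again to obtain \eqref{eq:main2}.
\end{proof}

\section{The gluing argument}\label{s:glue}

\subsection{Preliminaries and the overlap estimates}
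We work on $\LL$. Let $\mathcal P$ be the set of paths from a site to a site, and $\mathcal P_0$ the set of those starting at $0$. Then $\mathbf w=w/\chi$ is a probability measure on $\mathcal P_0$, and
\begin{equation}\label{eq:mix}
\widehat\PP=\sum_{\gamma\in\mathcal P_0}\mathbf w(\gamma)\,\PP_\gamma .
\end{equation}
We regard $f_\gamma$ as a function on the sites, and take norms and inner products over $\ZZ^d$. Put
\[
m(\gamma)=\|f_\gamma\|_1,\qquad G(\gamma,\alpha)=\PP(\gamma\conn\alpha),\qquad\mu(x)=\tau(0,x)/\chi .
\]
Summing Lemma \ref{second} over $b$ and $v$ gives
\begin{equation}\label{eq:norm}
\sum_{\gamma\in\mathcal P_0}\mathbf w(\gamma)\|f_\gamma\|_2^2\le72\chi .
\end{equation}

The law of $|K|$ under $\widehat\PP$ could a priori be spread over many scales, so we introduce a second volume scale $U$ by
\[
\widehat\EE\big[1-e^{-|K|/U}\big]=10^{-3}.
\]
With $\delta=1/2000$, this definition implies
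\begin{equation}\label{eq:U}
U\ge s,\qquad\widehat\PP(|K|\ge\delta U)\ge\delta .
\end{equation}
Call $\gamma\in\mathcal P_0$ \emph{good} if
\[
\|f_\gamma\|_2^2\le720\chi,\qquad\EE_\gamma\big[1-e^{-|K|/U}\big]\le\tfrac1{100},\qquad\PP_\gamma(|K|\ge s)\ge\tfrac14 .
\]
By \eqref{eq:mix}, \eqref{eq:norm} and Markov's inequality, these conditions hold with $\mathbf w$-probability at least $9/10$, $9/10$ and $1/3$. So the set $\mathcal G$ of good paths satisfies
\begin{equation}\label{eq:good}
\mathbf w(\mathcal G)\ge1/8,\qquad m(\gamma)\ge s/4\quad(\gamma\in\mathcal G),
\end{equation}
where the second bound uses (P3).

The following two estimates are derived in Section \ref{s:overlap}. Let $\gamma,\alpha\in\mathcal P$ satisfy $\|f_\gamma\|_2^2,\|f_\alpha\|_2^2\le720\chi$. For every $g:\ZZ^d\to[0,1]$,
\begin{equation}\label{eq:E1}
\langle\mu*f_\gamma,g\rangle^2\le C\,m(\gamma)\langle f_\gamma,g\rangle .
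\end{equation}
If $\gamma$ and $\alpha$ are disjoint and $G=G(\gamma,\alpha)$, then
\begin{equation}\label{eq:E2}
\langle f_\gamma,f_\alpha\rangle^2\le C\,\chi G\,\big(\langle f_\gamma,f_\alpha\rangle+\langle\mu*f_\gamma,f_\alpha\rangle+\chi G\big).
\end{equation}

\subsection{Sketch of the proof of Theorem \ref{bridges}}
Say that two paths are \emph{strongly linked} if $G>1/2$, and \emph{weakly linked} otherwise. Two weakly linked paths can be realized on opposite sides of a bridge, with probability of order $w(\gamma)w(\alpha)G(\gamma,\alpha)$. By \eqref{eq:E2}, overlap between $f_\gamma$ and $f_\alpha$ forces $G$ to be large enough for our purposes. The danger is that nearly all of the overlap might come from strongly linked translates of $\alpha$.

We bound the number of such translates, and show that boundedly many convolutions with $\mu$ move half of the overlap away from them. Estimate \eqref{eq:E1} then removes the convolutions, each at a bounded cost. Finally, Menshikov's argument turns one bridge into $cs/\chi$ bridges.

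For the rest of the section, fix $\gamma\in\mathcal G$.

\subsection{Counting strong links}
For $\alpha\in\mathcal G$, let $Z(\alpha)=\{z\in\ZZ^d:G(\gamma,\alpha+z)>1/2\}$.

\begin{lemma}\label{strong}
There is $\mathcal G'\subset\mathcal G$ with $\mathbf w(\mathcal G')\ge1/16$ such that
\[
\chi\,|Z(\alpha)|\le C_1\min\{m(\gamma)m(\alpha),U^2\},\qquad\alpha\in\mathcal G'.
\]
\end{lemma}
\begin{proof}
Let $V_\alpha$ be the number of sites joined to $\alpha$, and put $\tilde m(\alpha)=\EE[V_\alpha\wedge U]\le m(\alpha)\wedge U$. Let $S$ be the total volume of the clusters that meet $\gamma$ and have volume at most $U$. We first show that
\begin{equation}\label{eq:S}
\EE S\le6\tilde m(\gamma).
\end{equation}
Apply \eqref{eq:feng} to a random set $T$ containing each site independently with probability $1-e^{-1/U}$. By Jensen's inequality,
\[
0.99\le\EE_\gamma e^{-|K|/U}\le\big(\EE e^{-V_\gamma/U}\big)^{1/3},
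\]
so $r=\PP(V_\gamma\ge U)\le1/2$. If $S\ge2jU$, the clusters counted in $S$ contain $j$ disjoint groups, each of total volume at least $U$. By BK, $\PP(S\ge2jU)\le r^j$. Hence $\EE S\le\EE[S\wedge2U]+4Ur$, which gives \eqref{eq:S}.

Now let $\alpha'=\alpha+z$ with $\alpha\in\mathcal G$ and $z\in Z(\alpha)$. Under $\PP_{\alpha'}$, the cluster of $\alpha'$ meets $\gamma$ with probability at least $1-2^{-1/3}>0.2$, by \eqref{eq:feng}. Its volume exceeds $U$ with probability at most $0.02$, because $\alpha$ is good. By (P3) and Markov's inequality, its volume lies in $(20\tilde m(\alpha),U]$ with probability at most $0.05$. So with probability at least $0.1$ it meets $\gamma$ and has volume at most $U\wedge20\tilde m(\alpha)$.

Multiply by $w(\alpha)/\tilde m(\alpha)$ and sum over $\alpha$ and $z$. A cluster of volume $n$ contains $n^2$ possible pairs of endpoints, each contributing at most $20/n$. Therefore
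\[
\sum_{\alpha\in\mathcal G}w(\alpha)\frac{|Z(\alpha)|}{\tilde m(\alpha)}\le200\,\EE S\le1200\,\tilde m(\gamma).
\]
Markov's inequality and \eqref{eq:good} give the lemma with $C_1=19200$.
\end{proof}

\subsection{Spreading the overlap}
Let $\hat\mu$ be the Fourier transform of $\mu$. It is nonnegative, since $\tau$ is the covariance of independent signs assigned to the clusters. Let $A_t=\{\theta:1-\hat\mu(\theta)\le t\}$, and write $|A_t|$ for its normalized Haar measure in the torus $(\mathbb R/2\pi\ZZ)^d$. The use of sumsets in the next proof follows G.~Hal\'asz \cite{H}.

\begin{lemma}\label{fourier}
There is $C_2$ such that, if $s^2\ge2C_2\chi$, then for all integers $j\ge1$,
\[
|A_{\delta/(2j^2)}|\le\frac{C_2\chi}{jU^2}.
\]
\end{lemma}
\begin{proof}
Put $\rho(x)=\chi^{-1}\PP(0\conn x,\,|K|\ge\delta U)$. Then $\rho\le\mu$, and $\|\rho\|_1\ge\delta$ by \eqref{eq:U}. For $\theta\in A_{\delta/2}$ we have $\sum_x\rho(x)(1-\cos\theta\cdot x)\le\delta/2$, so $|\hat\rho(\theta)|\ge\delta/2$. On the other hand, by \eqref{eq:mix} and (P3),
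\[
\delta U\rho(x)\le\widehat\PP(0\conn x)\le\sum_{\alpha\in\mathcal P_0}\mathbf w(\alpha)f_\alpha(x).
\]
Thus $\|\rho\|_2^2\le72\chi/(\delta U)^2$ by \eqref{eq:norm}. Parseval's identity gives the case $j=1$, with $C_2=288\delta^{-4}$. In particular $|A_{\delta/2}|\le1/2$.

The function $\sqrt{2-2\hat\mu(\theta)}$ is the $L^2(\mu)$ norm of $x\mapsto 1-e^{i\theta\cdot x}$, so it is subadditive in $\theta$. Hence the $j$-fold sumset of $A_{\delta/(2j^2)}$ lies in $A_{\delta/2}$. Kneser's inequality \cite{Kn} states that $|A+B|\ge\min(1,|A|+|B|)$ for nonempty compact subsets of a connected compact abelian group. It gives $j|A_{\delta/(2j^2)}|\le|A_{\delta/2}|$.
\end{proof}

We take $C_0=2C_2$, and assume from now on that $s^2\ge C_0\chi$.

\begin{lemma}\label{weak}
We have
\[
\sum_{\alpha\in\mathcal P}w(\alpha)\,G(\gamma,\alpha)\,\one[G(\gamma,\alpha)\le1/2]\ge c\,s\,m(\gamma).
\]
\end{lemma}
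\begin{proof}
Fix $\alpha\in\mathcal G'$, and write $Z=Z(\alpha)$, $m=m(\gamma)$ and $m'=m(\alpha)$. Define
\[
O_k(z)=\langle\mu^{*k}*f_\gamma,f_{\alpha+z}\rangle,\qquad W_k=\frac1{mm'}\sum_{z\notin Z}O_k(z).
\]
The sum of $O_k$ over all of $\ZZ^d$ is $mm'$. Splitting the Fourier integral at $A_t$ gives
\[
O_k(z)\le\int\hat\mu^k\,|\hat f_\gamma|\,|\hat f_\alpha|\le720\chi e^{-kt}+mm'|A_t| .
\]
With $t=\delta/(2j^2)$, Lemmas \ref{strong} and \ref{fourier} yield
\[
1-W_k\le720\,C_1e^{-kt}+C_1C_2/j .
\]
Choose a universal $j$, and then a universal $k$, so that $W_k\ge1/2$.

The function $g=\mu^{*i}*\sum_{z\notin Z}f_{\alpha+z}/m'$ takes values in $[0,1]$. For this $g$, \eqref{eq:E1} reads $W_{i+1}^2\le CW_i$. After $k$ applications we find $W_0\ge c$.

For $z\notin Z$ the paths $\gamma$ and $\alpha+z$ are disjoint. Put
\[
X=\frac{\chi}{mm'}\sum_{z\notin Z}G(\gamma,\alpha+z).
\]
Take square roots in \eqref{eq:E2}, sum over $z\notin Z$ and apply Cauchy--Schwarz. This gives $W_0^2\le CX(2+X)$, and hence $X\ge c$. Since $m'\ge s/4$,
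\[
\sum_{z\notin Z}G(\gamma,\alpha+z)\ge c\,s\,m/\chi .
\]
Multiply by $w(\alpha)$ and sum over $\mathcal G'$, whose total weight is at least $\chi/16$.
\end{proof}

\subsection{From weak links to bridges}
Let $x$ be the endpoint of $\gamma$. Run the search from $0$ to $x$ under $\PP_\gamma$. Let $H$ be the graph formed by the unqueried edges that have at least one unvisited endpoint. By \eqref{eq:dfs}, we may take its vertices to be the unvisited ones and those of $\gamma$. Given the search, the edges of $H$ are independent with their original probabilities.

For unvisited sites $y,y'$ joined to $\gamma$ in $H$, let $B(y,y')$ be the number of lattice edges that lie on every open path in $H$ from $\gamma$ to $\{y,y'\}$. In all other cases put $B(y,y')=0$. Any open path from $0$ to an unvisited site is, from its last visited vertex on, a path in $H$ starting on $\gamma$. Therefore
\begin{equation}\label{eq:sep}
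B(y,y')\ge N\quad\Longrightarrow\quad(0,x,y,y')\text{ is $N$-separated}.
\end{equation}

\begin{lemma}\label{one}
We have $\sum_{y,y'}\PP_\gamma(B(y,y')\ge1)\ge c_2\,s\,m(\gamma)$.
\end{lemma}
\begin{proof}
Fix $y,y'$ and a path $\alpha$ from $y$ to $y'$ with $G=G(\gamma,\alpha)\le1/2$. Let $g_1$ be the conditional probability, given the search, that $\alpha\conn\gamma$ in $H$; set $g_1=0$ if the search visited $\alpha$. Then $g_1\le G$, and $\EE_\gamma g_1\ge G/40$ by Lemma \ref{skip}.

Run a second search in $H$ from $y$ to $y'$, with fresh orders. If the first search did not visit $\alpha$, then by (P2) the second produces $\alpha$ with probability at least $w(\alpha)$. On this event, let $g_2$ be the conditional probability, given both searches, that $\alpha$ and $\gamma$ are joined by open edges of $H$ that are still unqueried; set $g_2=0$ if the second search visited $\gamma$. Then $g_2\le g_1\le1/2$. By Lemma \ref{skip} in $H$, the mean of $g_2$, given the first search and that the second produces $\alpha$, is at least $g_1/40$.

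Suppose $g_2>0$. By BK, with conditional probability at least $g_2-g_2^2\ge g_2/2$ there is such a connection, but there are no two without a common lattice edge. Apply the max-flow min-cut theorem, with capacity one on lattice edges and infinite capacity on the others. It gives a lattice edge $e$ lying on all these connections.

Consider any open path in $H$ from $\gamma$ to $\{y,y'\}$, stopped at its first vertex visited by the second search. By \eqref{eq:dfs} it uses only unqueried edges and ends on $\alpha$, so it contains $e$. Thus $B(y,y')\ge1$.

For fixed $y,y'$, different paths $\alpha$ give disjoint events. Hence
\[
\PP_\gamma(B(y,y')\ge1)\ge\frac1{3200}\sum_{\alpha:\,y\to y'}w(\alpha)\,G(\gamma,\alpha)\,\one[G(\gamma,\alpha)\le1/2].
\]
Sum over $y,y'$ and apply Lemma \ref{weak}.
\end{proof}

\subsection{End of the proof}
The last step is a version, for volumes, of Menshikov's comparison \cite{M} of the pieces between pivotal edges with independent clusters.

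\begin{lemma}\label{many}
For every $i\ge1$, we have $\sum_{y,y'}\PP_\gamma(B(y,y')=i)\le\chi\,m(\gamma)$.
\end{lemma}
\begin{proof}
Condition on the first search, work in $H$, and fix an unvisited site $y$. On $\{\gamma\conn y\}$, list in order the lattice edges $e_1,e_2,\dots$ that lie on every open path from $\gamma$ to $y$. Let $D_j$ be the set of vertices joined to $\gamma$ without using $e_j$. These sets increase with $j$, and for $y'$ joined to $\gamma$, $B(y,y')$ counts the indices $j$ with $y'\notin D_j$.

Let $e$ be a lattice edge from a set $D$ to a vertex $z\notin D$. The event $\{\gamma\conn y,\ e_i=e,\ D_i=D\}$ is the intersection of $\{z\conn y\text{ off }D\}$ with an event depending only on the edges that touch $D$. Suppose it occurs and $B(y,y')=i$. Then $z\conn y'$ off $D$. Moreover, no lattice edge off $D$ separates $z$ from both $y$ and $y'$, since it would also be counted in $B(y,y')$.

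Join a sink to $y$ and to $y'$ by edges of capacity one. The max-flow min-cut theorem gives open paths off $D$ from $z$ to $y$ and from $z$ to $y'$, with no common lattice edge. By BK,
\[
\PP\big(B(y,y')=i\mid\gamma\conn y,\ e_i=e,\ D_i=D\big)\le\tau(z,y').
\]
The sum of the right side over $y'$ is $\chi$. Finally, the probability that $\gamma\conn y$ in $H$ is at most $f_\gamma(y)$, which sums to $m(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bridges}]
Let $N=\lceil c_2s/(2\chi)\rceil$. By Lemmas \ref{one} and \ref{many} and by \eqref{eq:good},
\[
\sum_{y,y'}\PP_\gamma(B(y,y')\ge N)\ge\big(c_2s-(N-1)\chi\big)m(\gamma)\ge c_2s^2/8 .
\]
Multiply by $w(\gamma)$ and sum over $\mathcal G$, whose total weight is at least $\chi/8$. By \eqref{eq:sep}, the theorem holds with $c=c_2/64$.
\end{proof}

\section{Derivation of the overlap estimates}\label{s:overlap}

\subsection{A convolution inequality}
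Both \eqref{eq:E1} and \eqref{eq:E2} come from one inequality for general graphs. Its proof turns two connections in independent configurations into one connection in a single configuration. The model for this step is the switching lemma for the Ising model \cite{GHS,A}.

\begin{lemma}\label{conv}
Consider independent bond percolation on a finite graph with vertex weights $\nu\ge0$. Put
\[
\tau_2(a,b)=\sum_v\nu(v)\tau(a,v)\tau(v,b),\qquad\tau_3(a,b)=\sum_v\nu(v)\tau_2(a,v)\tau(v,b).
\]
Then $\tau_2(a,b)^2\le1728\,\tau(a,b)\,\tau_3(a,b)$ for all $a,b$.
\end{lemma}
\begin{proof}
Discard loops and expand the vertices as in Section \ref{s:dfs}, so that $a$, $b$ and the support of $\nu$ are sites. Throughout the proof, $f_\gamma$ is computed in the whole graph, and norms are those of $\ell^2(\nu)$.

Fix $R>0$, and call a path \emph{light} if $\|f_\gamma\|^2\le R$. Initial segments of light paths are light. Let $g_\gamma=f_{\gamma'}$, where $\gamma'$ is the longest light initial segment of $\gamma$, and let $g_\gamma=0$ if there is none. Then $\|g_\gamma\|^2\le R$, and $g_\gamma$ increases as $\gamma$ is extended. Put $\tau^R(a,v)=\PP(a\conn v,\ \Gamma_{av}\text{ is light})$. We claim that, with a bar denoting reversal,
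\begin{equation}\label{eq:switch}
\tau^R(a,v)\,\tau^R(b,v)\le3\,\EE\big[g_{\Gamma_{ab}}(v)\,g_{\bar\Gamma_{ab}}(v);\,a\conn b\big]
\end{equation}
for every site $v$.

A \emph{state} $\sigma$ is a history of the search from $a$, run without a target, up to a moment of arrival at a new vertex. The initial moment is included. Let $P(\sigma)$ be the probability that this history occurs, $\gamma_\sigma$ its current path and $z_\sigma$ its tip. Let $\sigma^\circ$ be the set of visited vertices other than the tip. Write $\PP^\sigma$ for percolation on the graph with $\sigma^\circ$ removed. In that graph $z_\sigma$ has degree at most two.

Given $\sigma$, the configuration off $\sigma^\circ$ has law $\PP^\sigma$. For a target disjoint from $\sigma^\circ$, the final path begins with $\gamma_\sigma$ exactly when $z_\sigma$ is joined to the target off $\sigma^\circ$. The rest of the final path is then produced by the search from $z_\sigma$ in the smaller graph. Let $\Delta_\sigma\ge0$ be the increase in $g_{\gamma_\sigma}(v)$ caused by the last vertex of $\gamma_\sigma$.

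\emph{Step 1.} Fix a path $\beta$ from $b$ to $v$. If the search from $a$ reaches $v$, there is a first moment at which it visits $\beta$. Let $\lambda$ be its path at that moment. The path $\Gamma_{av}$ consists of an initial segment of $\lambda$, followed by edges not yet queried at that moment. If $\Gamma_{av}$ is light, so is this initial segment. Hence $\tau^R(a,v)\le\EE[g_\lambda(v);a\conn\beta]$. Writing $g_\lambda(v)$ as the sum of its increments, we get
\begin{equation}\label{eq:step1}
\tau^R(a,v)\le\sum_{\sigma:\,\sigma^\circ\cap\beta=\emptyset}P(\sigma)\,\Delta_\sigma\,\PP^\sigma(z_\sigma\conn\beta).
\end{equation}

\emph{Step 2.} If $\beta$ avoids $\sigma^\circ$, then (P2) and \eqref{eq:feng} in the smaller graph give
\[
w(\beta)\,\PP^\sigma(z_\sigma\conn\beta)\le\PP^\sigma(\Gamma_{bv}=\beta)\,\PP^\sigma(z_\sigma\conn\beta)\le3\,\PP^\sigma(\Gamma_{bv}=\beta,\ b\conn z_\sigma).
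\]
Multiply \eqref{eq:step1} by $w(\beta)$ and sum over light $\beta$:
\begin{equation}\label{eq:step2}
\tau^R(a,v)\tau^R(b,v)\le3\sum_{\sigma:\,b,v\notin\sigma^\circ}P(\sigma)\,\Delta_\sigma\,\PP^\sigma(b\conn v,\ \Gamma_{bv}\text{ is light},\ b\conn z_\sigma).
\end{equation}

\emph{Step 3.} Under $\PP^\sigma$, construct $\Gamma_{bv}$ and $\Gamma_{bz_\sigma}$ from the same orders. They are branches of one search tree, so they agree up to some vertex and are disjoint afterwards. If $\Gamma_{bv}$ is light, then $v$ is joined to the longest light initial segment of $\Gamma_{bz_\sigma}$ by open edges off $\Gamma_{bz_\sigma}$. By (P3) and then (P1), the probability in \eqref{eq:step2} is at most
\[
\EE^\sigma\big[g_{\Gamma_{bz_\sigma}}(v);\,b\conn z_\sigma\big]=\EE^\sigma\big[g_{\bar\Gamma_{z_\sigma b}}(v);\,z_\sigma\conn b\big].
\]
Given $\sigma$, and on the last event, $\Gamma_{ab}$ is $\gamma_\sigma$ followed by $\Gamma_{z_\sigma b}$. Thus $g_{\bar\Gamma_{z_\sigma b}}\le g_{\bar\Gamma_{ab}}$. The increments $\Delta_\sigma$ along $\Gamma_{ab}$ add up to $g_{\Gamma_{ab}}(v)$, and \eqref{eq:switch} follows.

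Sum \eqref{eq:switch} against $\nu$ and apply Cauchy--Schwarz:
\[
\sum_v\nu(v)\,\tau^R(a,v)\,\tau^R(b,v)\le3R\,\tau(a,b).
\]
By Lemma \ref{second} and Markov's inequality, $\tau(a,v)-\tau^R(a,v)\le72\,\tau_2(a,v)/R$, and likewise with $b$ in place of $a$. Therefore
\[
\tau_2(a,b)\le3R\,\tau(a,b)+144\,\tau_3(a,b)/R .
\]
Optimizing over $R$ proves the lemma.
\end{proof}

By monotone convergence, the lemma also applies to $\LL$ with one or two paths contracted to points, where $\nu$ is the image of counting measure on the sites. We write $\tau'$ for connection probabilities in the contracted graph. Let $T$ be the operator on functions of the sites with kernel $\tau$, so that $Th=\chi\,\mu*h$ and $\|T\|_{2\to2}\le\chi$. Put $M=721$.

\subsection{Proof of \eqref{eq:E1}}
Write $f=f_\gamma$ and $m=m(\gamma)$, and contract $\gamma$ to a vertex $a$. Then $\tau'(a,\cdot)=f$, and by BK,
\[
\tau\le\tau'\le\tau+f\otimes f .
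\]
Let $T_+=T+f\otimes f$. Lemma \ref{conv} gives $(Tf)(b)^2\le1728\,f(b)\,(T_+^2f)(b)$ for every site $b$. Since $0\le g\le1$, Cauchy--Schwarz yields
\[
\langle Tf,g\rangle^2\le1728\,\langle f,g\rangle\,\|T_+^2f\|_1 .
\]
For $h\ge0$ we have $\|T_+h\|_1=\chi\|h\|_1+m\langle f,h\rangle$ and $\|T_+h\|_2\le(\chi+\|f\|_2^2)\|h\|_2$. It follows that
\[
\|T_+^2f\|_1\le m(\chi+\|f\|_2^2)^2\le M^2\chi^2m .
\]
Dividing by $\chi^2$ gives \eqref{eq:E1}.

\subsection{Proof of \eqref{eq:E2}}
Write $f=f_\gamma$ and $f'=f_\alpha$. Contract $\gamma$ to $a$ and $\alpha$ to $b$, so that $\tau'(a,b)=G$. Splitting a path at its visits to $a$ and $b$ and using BK, we find
\begin{gather*}
f\le\tau'(a,\cdot)\le f+Gf',\qquad f'\le\tau'(b,\cdot)\le f'+Gf,\\
\tau'\le\tau+f\otimes f+f'\otimes f'+G\,(f\otimes f'+f'\otimes f).
\end{gather*}
The lower bounds give $\tau_2'(a,b)\ge\langle f,f'\rangle$. Insert the upper bounds in $\tau_3'(a,b)$ and expand. The three terms without a factor $G$ contribute
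\[
\langle Tf,f'\rangle+\big(\|f\|_2^2+\|f'\|_2^2\big)\langle f,f'\rangle\le\chi\langle\mu*f,f'\rangle+2M\chi\langle f,f'\rangle .
\]
Each of the other seventeen terms is at most $M^2\chi^2G$. Lemma \ref{conv} now gives \eqref{eq:E2}. This completes the proofs of Theorems \ref{main} and \ref{bridges}.

\end{document}
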